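# A short proof of the characterization of origami numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alperin's theorem says that the points constructible by paper folding form the smallest subfield of ℂ closed under square roots, cube roots and conjugation, and that they are exactly the points constructible from conics. We give a short proof directly from the folding axioms. One elimination lemma gives the upper bound for folds and conics together, degenerate configurations included. A coordinate grid and one fold give the lower bound. We also show that the description of the real subfield in Alperin's statement is false as printed, and we prove the correct one.

## 1. The theorem

Identify ℂ with ℝ². Starting from the points 0 and 1, the following may be constructed from points $P,Q$ and lines $l,m$ already constructed:

1. the line through $P$ and $Q$, if $P\ne Q$;
2. the common point of $l$ and $m$, if they are not parallel;
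3. the perpendicular bisector of $PQ$, if $P\ne Q$;
4. the bisector of a constructed angle;
5. any line through $Q$ that reflects $P$ onto $l$;
6. any line that reflects $P$ onto $l$ and $Q$ onto $m$.

Let $\mathcal O$ be the set of constructible points, and let $\mathcal O_R=\mathcal O\cap\mathbb R$.

These are the axioms of Alperin [1], whose arXiv numbering we follow. As in his proof of Theorem 4.2, a point may already lie on its target line.

As usual, (5) and (6) apply only when finitely many lines satisfy the condition. Otherwise every line through a constructed point would be constructible. For (5), finiteness is automatic when $P\neq Q$: the image of $P$ is one of at most two points of $l$ at distance $|PQ|$ from $Q$, and it determines the fold.

Let $M$ be the smallest subfield of ℂ closed under conjugation and under taking all square and cube roots. Call a subfield $K\subseteq\mathbb R$ a *Viète field* if it is closed under

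- square roots of positive elements,
- real cube roots, and
- trisection: for real $\theta$, if $\cos3\theta\in K$ then $\cos\theta\in K$.

**Theorem.**

**(a)** $\mathcal O=M$. In particular, $\mathcal O$ is a field and $\mathcal O=\mathcal O_R\oplus i\,\mathcal O_R$.

**(b)** $\mathcal O$ is the set of conic constructible points, that is, of isolated intersection points of two lines or conics with coefficients in $\mathcal O_R$.

**(c)** $\mathcal O_R$ is the smallest Viète field.

Two distinct curves, each a line or a nondegenerate conic, meet in finitely many points. So the word "isolated" in (b) matters only for degenerate conics, which we also allow. Section 4 proves (b) for the recursive definition of conic constructibility as well.

This is Theorem 5.2 of [1] with one necessary correction. The last sentence of that theorem is (c) without trisection, and Section 5 shows that this sentence is false.

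### Previous proofs

Beloch [4] discovered that fold (6) solves cubics; see also Geretschläger [9]. Emert, Meeks and Nelson [7] treated the equivalent Mira constructions. Martin [12, Chs. 9–10] characterized the paper-folding numbers, in the form (c), alongside the marked-ruler numbers. Videla [13] proved that conic constructions give $M$.

Alperin [1] builds the Thalian, Pythagorean and Euclidean fields in turn. He then connects folds with conics through projective duality and pencils. Later accounts include Cox [6, §10.3], Fuchs [8] and Hull [10, Ch. 3]. The textbook route starts from Euclidean constructions, which are either assumed, as in [6], or reproduced by folding. It then analyses common tangents of parabolas and inducts along towers of extensions of degree 2 or 3. Intersections of general conics need a further argument. Fold-by-fold analyses of the exceptional configurations appear in Lucero [11] and in the recent formalization [5].

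### What is new

The contribution is the proof, which makes two simplifications.

- **One lemma gives the upper bound.** A fold of type (4), (5) or (6) and an intersection point of two conics are both isolated solutions of two equations of degree at most 2. Lemma 2 handles all such solutions by one substitution. No tangents, dual conics, pencils, or classification of special positions are needed.
- **Euclidean constructions are bypassed.** The field structure comes from horizontal and vertical lines and the graphs of $a-x$ and $x/a$. We never transport a segment, construct a general parallel or a mirror image, or intersect circles. Steps 1 and 2 of Section 3 replace the preparation in §§2–4 of [1], and square roots come from the same fold as cube roots.

The ingredients are classical. Lemma 1 is the Cardano–Euler solution of cubics and quartics, and Lemma 2 is an elementary relative of Bézout's theorem. Writing alignments as polynomial equations is standard [2, 5], as is obtaining simple folds as special cases of harder ones [12]. Arithmetic with lines goes back to Descartes and von Staudt. The cubic fold is Beloch's, with Alperin's data rescaled. The proof uses no result from the references.

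## 2. The upper bound

Put $F=M\cap\mathbb R$. Since $M$ contains $i$ and is closed under conjugation, $M=F\oplus iF=F\times F$.

**Lemma 1.** *Every complex root of a nonzero polynomial of degree at most 4 over $M$ lies in $M$.*

*Proof.* Degrees 1 and 2 are clear. In degrees 3 and 4, shift the variable so that the roots sum to zero.

If $t^3+at+b=0$, choose $r,s\in\mathbb C$ with $r+s=t$ and $rs=-a/3$. Then $r^3+s^3=-b$ and $r^3s^3=-a^3/27$. So $r^3$ and $s^3$ are the roots of a quadratic over $M$, and hence $r,s,t\in M$.

If $t_1,\dots,t_4$ are the roots of $t^4+at^2+bt+c$, then by Viète's relations $(t_1+t_2)^2$, $(t_1+t_3)^2$, $(t_1+t_4)^2$ are the roots of $s^3+2as^2+(a^2-4c)s-b^2$. So $t_1+t_2$, $t_1+t_3$, $t_1+t_4$ lie in $M$, and their sum is $2t_1$. ∎

**Lemma 2.** *Let $f,g\in F[x,y]$ have degree at most 2. Every isolated point $(x_0,y_0)$ of $\{f=g=0\}\subseteq\mathbb R^2$ lies in $F\times F$.*

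*Proof.* By symmetry and Lemma 1, it suffices to find a nonzero polynomial of degree at most 4 over $F$ that vanishes at $x_0$.

After exchanging $f$ and $g$ if necessary and subtracting a multiple of $f$ from $g$, we may assume that $g$ has no $y^2$ term:
$$g=\alpha(x)\,y+\beta(x),\qquad \deg\alpha\le1,\quad\deg\beta\le2 .$$
If $g$ is the zero polynomial, replace it by $\partial f/\partial y$. This vanishes at the isolated zero $(x_0,y_0)$ of $f$, by the implicit function theorem. It is a nonzero polynomial, since otherwise $f$ would vanish on the line $x=x_0$. So we may assume $g\ne0$.

If $\alpha(x_0)=0$, then $\beta(x_0)=0$ too, and one of $\alpha,\beta$ is the required polynomial. If $\alpha(x_0)\ne0$, take
$$h(x)=\alpha(x)^2\,f\bigl(x,\,-\beta(x)/\alpha(x)\bigr).$$
This is a polynomial of degree at most 4 over $F$, and $h(x_0)=0$. It is nonzero, since otherwise $f$ and $g$ would both vanish along the curve $y=-\beta(x)/\alpha(x)$ through $(x_0,y_0)$. ∎

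**Proof that $\mathcal O\subseteq M$.** Say that a point or line is *over $F$* if it has coordinates, or an equation, with entries in $F$. We show that each rule takes data over $F$ to a result over $F$. For (1)–(3) this is linear algebra.

Consider a line produced by (5) or (6). Exchanging the coordinates if necessary, write it as $y=ux+v$. It passes through $(p,q)$ exactly when $up-q+v=0$. It reflects $(p,q)$ to
$$(p,q)-\frac{2(up-q+v)}{1+u^2}\,(u,-1),$$
and this point lies on the line $Ax+By+C=0$ exactly when
$$(1+u^2)(Ap+Bq+C)=2(up-q+v)(Au-B).\tag{$*$}$$
Thus $(u,v)$ is one of finitely many real solutions of two equations of degree at most 2 over $F$. By Lemma 2, $u,v\in F$.

Finally, the bisector of an angle with vertex $Q$ passes through $Q$ and reflects any point $P\neq Q$ of one side onto the other side. Choosing $P$ over $F$ reduces (4) to the case (5). ∎

## 3. The lower bound

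**Lemma 3.** *If $K$ is a Viète field, then $M\subseteq K+iK$.*

*Proof.* The set $K+iK$ is a field closed under conjugation. Suppose that $w=re^{i\theta}$ with $r>0$, and that $z=w^n\in K+iK$ with $n\in\{2,3\}$. Then $r^n=|z|\in K$, so $r\in K$. Also $\cos n\theta=\operatorname{Re}z/|z|\in K$. Hence $\cos\theta\in K$, by $2\cos^2\theta=1+\cos2\theta$ or by trisection. Then $\sin\theta=\pm\sqrt{1-\cos^2\theta}\in K$, so $w\in K+iK$. ∎

We now show that $\mathcal O=K\times K$ for a Viète field $K$.

**Step 1: the grid.** *The lines $y=\pm x$ are constructible, and so are the vertical and horizontal lines through any point of $\mathcal O$.*

Let $l$ join two points of $\mathcal O$, and let $Q\in\mathcal O$. One of the two points, say $P$, differs from $Q$. The perpendicular to $l$ through $Q$ reflects $P$ onto $l$, so (5) constructs it.

Taking $l$ to be the $x$-axis gives the verticals. The lines $y=\pm x$ bisect the angles between the axes. Hence $(1,1)\in\mathcal O$, and taking $l$ to be the line $x=1$ gives the horizontals.

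**Step 2: the field.** *The set $K=\{t\in\mathbb R:(t,t)\in\mathcal O\}$ is a field, and $\mathcal O=K\times K$.*

The vertical and horizontal through $(s,t)$ meet the line $y=x$ at $(s,s)$ and $(t,t)$. Conversely, the vertical through $(s,s)$ meets the horizontal through $(t,t)$ at $(s,t)$. So $\mathcal O=K\times K$, and $0,1\in K$.

If the graph of a function $\varphi$ is a constructible line, then intersecting it with verticals shows that $\varphi(K)\subseteq K$. This applies to $\varphi(x)=-x$. For nonzero $a\in K$ it also applies to

- $\varphi(x)=a-x$, whose graph joins $(0,a)$ and $(a,0)$;
- $\varphi(x)=x/a$, whose graph joins $(0,0)$ and $(a,1)$.

So $K$ is closed under subtraction and division, and is a field.

**Step 3: the fold.** *If $a,b\in K$, every real root of $t^3+at+b$ lies in $K$.*

Apply (6) to reflect $(0,1)$ onto the line $y=-1$ and $(b,a)$ onto the line $x=-b$. No vertical line satisfies the first condition. For the line $y=ux+v$, formula $(*)$ turns the two conditions into
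$$v=-u^2,\qquad b=u(v-a).$$
So the solutions are exactly the lines $y=tx-t^2$ with $t$ real and $t^3+at+b=0$. There are at most three, so all are constructible. For $t\ne0$, such a line meets the $x$-axis at $(t,0)$. Hence $t\in K$.

**Proof of the Theorem.** Step 3, applied to
$$t^3-rt,\qquad t^3-r,\qquad t^3-\tfrac34t-\tfrac14\cos3\theta,$$
shows that $K$ is a Viète field.

(a) By Lemma 3, $M\subseteq K+iK=\mathcal O$. Section 2 gives the reverse inclusion. In particular, $K=\mathcal O_R=F$.

(b) By Lemma 2, every conic constructible point lies in $F\times F=\mathcal O$. Conversely, $(s,t)\in\mathcal O$ is the intersection of the lines $x=s$ and $y=t$.

(c) We have shown that $\mathcal O_R$ is a Viète field. By Lemma 3, every Viète field contains $M\cap\mathbb R=\mathcal O_R$. ∎

## 4. The recursive definition of conic constructibility

Part (b) uses Alperin's definition. Videla's definition [13], restated in [3, §2], makes no reference to folding. Starting from 0 and 1, one repeatedly adds the intersection points of distinct curves of the following kinds:

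- a line through two known points;
- a circle with known centre through a known point;
- a nondegenerate conic with known focus and directrix, whose eccentricity is the distance between two known points.

Let $\mathcal V$ be the resulting set. The same proof yields Videla's theorem.

**Corollary.** $\mathcal V=M=\mathcal O$.

*Proof.* If the data are over $F$, each of these curves has an equation of degree at most 2 over $F$. For the conic with focus $(p,q)$, directrix $Ax+By+C=0$ and eccentricity $e$, the equation is
$$(A^2+B^2)\bigl((x-p)^2+(y-q)^2\bigr)=e^2(Ax+By+C)^2 .$$
So Lemma 2 gives $\mathcal V\subseteq M$.

Conversely, ruler and compass draw the perpendiculars and angle bisectors of Step 1. Step 2 then gives $\mathcal V=K'\times K'$ for a field $K'$. In place of Step 3 we use Descartes' construction. If $a,b\in K'$ and $t\neq0$ is a real root of $t^3+at+b$, then $(t,t^2)$ lies on both
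$$y=x^2\qquad\text{and}\qquad x^2+y^2+bx+(a-1)y=0 .$$
The parabola has focus $(0,\frac14)$ and directrix $y=-\frac14$. The circle has centre $(-\frac b2,\frac{1-a}2)$ and passes through 0. Both can be drawn, so $t\in K'$. Thus $K'$ is a Viète field, and Lemma 3 gives $M\subseteq\mathcal V$. ∎

## 5. Trisection cannot be omitted from (c)

Theorem 5.2 of [1] ends: "The field $\mathcal O_R$ is the smallest subfield of the reals closed under arbitrary (real) cube roots and square roots of its positive elements." Call that smallest field $E$. By (c), $E\subseteq\mathcal O_R$. Equality fails because of the classical *casus irreducibilis*, which we prove in the case needed.

**Proposition.** $2\cos(2\pi/9)\in\mathcal O_R\setminus E$.

*Proof.* The polynomial $t^3-3t+1$ has the roots $2\cos(2\pi/9)$, $2\cos(4\pi/9)$ and $2\cos(8\pi/9)$. They lie in $\mathcal O_R$ by Step 3. None is rational, since $\pm1$ are not roots. The map $t\mapsto t^2-2$ permutes them cyclically, so a field containing one contains all three.

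Suppose they lie in $E$. Then they are reached from ℚ by finitely many adjunctions of real square or cube roots. So there are real fields $L\subset L(\rho)$, with $\rho^2\in L$ or $\rho^3\in L$, such that $L$ contains none of the roots and $L(\rho)$ contains all of them.

The cubic is irreducible over $L$. Hence $[L(\rho):L]=3$, and $L(\rho)$ is its splitting field, which is normal over $L$. But the minimal polynomial of $\rho$ over $L$ is then $t^3-\rho^3$, which has non-real roots. This contradicts $L(\rho)\subseteq\mathbb R$. ∎
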